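# The mean determines the tails in last passage percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ganguly and Hegde derived the tail exponents 3/2 and 3 in planar last passage percolation with general weights from three hypotheses: an estimate on the expected passage time, stretched exponential concentration at scale $r^{1/3}$, and a lower bound on deviation probabilities. Their upper tail bound loses a logarithm and holds in a restricted range. We show that the estimate on the expectation suffices, with only a condition on the single-site law added for the upper bound on the upper tail. We remove the logarithm and prove their conjecture on the full upper tail. We also show that the exponent 3/2 persists in the scaling limit exactly when the weights have tail $o(t^{-5})$. The theorems are proved in every dimension and for every fluctuation exponent.

## 1. Introduction

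### 1.1 Previous results

Let $(\omega_z)$ be i.i.d. nonnegative weights on $\mathbb Z^2$. Let $X_r^z$ be the last passage time from $(1,1)$ to $(r-z,r+z)$, let $X_r=X_r^0$, and let $\mu=\lim \mathbb EX_r/r<\infty$. Ganguly and Hegde [GH] use the following hypotheses, in their numbering.

* **Assumption 2.** There are positive $\rho,G,H,g_1,g_2$ such that, for large $r$ and $|z|\le\rho r$,
$$-Hz^4/r^3-g_1r^{1/3}\le \mathbb EX_r^z-\mu r+Gz^2/r\le-g_2r^{1/3}.$$
* **Assumption 3.** The (a) upper and (b) lower tails of $(X_r^z-\mathbb EX_r^z)/r^{1/3}$ are at most $e^{-c\theta^\alpha}$ for large $\theta$, uniformly in large $r$ and in directions away from the axes.
* **Assumption 4.** For some $c>0$, the events (a) $X_r>\mu r+cr^{1/3}$ and (b) $X_r<\mu r-cr^{1/3}$ have probabilities bounded away from zero.

Under Assumptions 2 and 3(a), their Theorem 1 states that
$$\mathbb P(X_r-\mathbb EX_r\ge\theta r^{1/3})\le \exp\big(-c\theta^{3/2}(\log\theta)^{-1/2}\big),\qquad \theta_0\le\theta\le r^{\zeta},$$
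for some $\zeta=\zeta(\alpha)\le 2/25$. They prove the lower bound $e^{-C\theta^{3/2}}$ under Assumptions 2 and 4(a). Under Assumptions 2 and 3 they show that the lower tail is $e^{-\Theta(\theta^3)}$.

Besides the logarithm, they leave four problems open.

1. They conjecture that the upper tail is $e^{-c\theta^{3/2}}$ up to $\theta=r^{2\alpha/(9-6\alpha)}$, and $e^{-c(\theta r^{1/3})^\alpha}$ afterwards (Remark 1.7).
2. Can Assumption 3 be weakened to polynomial tails (§1.7)?
3. Does Assumption 4(a) follow from Assumptions 2 and 3 (§1.2)?
4. What are the tail exponents in higher dimensions (§1.7)?

The closest later work I know of is by Lam and Nakajima [LN], on first passage percolation on $\mathbb Z^d$ with bounded weights. They obtain the tail exponents $(1+o(1))/(1-\chi)$ and $d(1+o(1))/(1-\chi)$ for deviations of size $r^a$, where $a$ exceeds the fluctuation exponent $\chi$. They assume curvature, a priori concentration, and an analogue of Assumption 4(a). For one of the four bounds they can replace concentration by a one-sided $L^1$ bound in cylinders.

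Sharp constants are known in solvable models; see [BBBK]. Relations between the exponents of random and nonrandom fluctuations are studied in [ADH].

### 1.2 Results

Let $d\ge2$ and let $(\omega_z)_{z\in\mathbb Z^d}$ be i.i.d. and nonnegative. Write $\mathbf 1=(1,\dots,1)$. Define the *level* and the transversal seminorm of a vector by
$$\tau(v)=v_1+\dots+v_d,\qquad \|v\|=\max_i v_i-\min_i v_i .$$
A *path* $\gamma=(\gamma_0,\dots,\gamma_n)$, $n\ge0$, has steps in $\{e_1,\dots,e_d\}$. Given $m>0$, its *excess* is
$$W(\gamma)=\sum_{j=0}^{n-1}(\omega_{\gamma_j}-m).$$
Let $T(u,v)$ be the largest excess of a path from $u$ to $v$, or $-\infty$ if there is none. Maximizing paths are *geodesics*. Define $T(P,Q)$ in the same way for finite sets, and put $T(v)=T(0,v)$ and $T_r=T(r\mathbf 1)$.

Our hypotheses concern expectations only. There are $m,a,A>0$ and $\chi\in(0,1)$ such that
$$-A\Big(\tau(v)^\chi+\frac{\|v\|^2}{\tau(v)}\Big)\le \mathbb ET(v)\le-a\frac{\|v\|^2}{\tau(v)}\qquad\text{for all }v\in\mathbb Z^d_{\ge0}\setminus\{0\},\tag{H1}$$
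$$\mathbb ET_r\le-ar^\chi\qquad\text{for all large }r.\tag{H2}$$
Thus $T_r$ is the passage time centred by the time constant. Set
$$\xi=\frac{1+\chi}2,\qquad \beta=\frac1{1-\chi},\qquad \kappa=\frac{1+(d-1)\xi}{\chi}.$$

**Theorem 1.** *Assume* (H1). *There are positive $c,C,\theta_0$ such that the following hold for all $r\ge1$ and $\theta\ge\theta_0$.*

(a) $\mathbb P(T_r\le-\theta r^\chi)\le\exp(-c\theta^{d\beta})$.

(b) *If $\mathbb E\exp(\lambda_0\omega_0^\alpha)<\infty$ for some $\lambda_0>0$ and $\alpha\in(0,1]$, then*
$$\mathbb P(T_r\ge\theta r^\chi)\le\exp\big(-c\min\{\theta^\beta,(\theta r^\chi)^\alpha\}\big).$$

*If* (H2) *also holds, then:*

(c) $\mathbb P(T_r\le-\theta r^\chi)\ge\exp(-C\theta^{d\beta})$ *when $\theta\le cr^{1-\chi}$.*

(d) $\mathbb P(T_r\ge\theta r^\chi)\ge\exp(-C\theta^{\beta})$ *when $\theta\le cr^{1-\chi}$.*

(e) *If $\mathbb P(\omega_0>t)\ge e^{-\lambda_1t^\alpha}$ for some $\lambda_1>0$, $\alpha\in(0,1]$ and all large $t$, then*
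$$\mathbb P(T_r\ge\theta r^\chi)\ge\exp\big(-C\min\{\theta^\beta,(\theta r^\chi)^\alpha\}\big).$$

Parts (a), (c) and (d) need no tail condition on the weights. The next theorem describes the upper tail without such a condition.

**Theorem 2.** *Assume* (H1). *For all large $\theta$ and $t$:*

(a) $\sup_r\mathbb P(T_r\ge\theta r^\chi)\le C\theta^{-1/\chi}$ *and* $\mathbb P(\omega_0>t)\le Ct^{-\kappa}$.

(b) *If $\mathbb P(\omega_0>t)=o(t^{-\kappa})$, then* $\limsup_{r}\mathbb P(T_r\ge\theta r^\chi)\le e^{-c\theta^\beta}$.

(c) *Otherwise,* $\limsup_{r}\mathbb P(T_r\ge\theta r^\chi)\ge c\theta^{-\kappa}$.

In the setting of [GH] these read as follows.

**Corollary 3.** *Let $d=2$ and assume only Assumption 2. Put $\widehat X_r=(X_r-\mathbb EX_r)/r^{1/3}$. For large $r$ we have $\operatorname{Var}X_r\asymp r^{2/3}$ and, for $\theta_0\le\theta\le cr^{2/3}$,*
$$e^{-C\theta^3}\le\mathbb P(\widehat X_r\le-\theta)\le e^{-c\theta^3},\qquad \mathbb P(\widehat X_r\ge\theta)\ge e^{-C\theta^{3/2}} .$$
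*If $\mathbb E\exp(\lambda_0\omega_0^\alpha)<\infty$ with $\alpha\le 1$, which is a consequence of Assumption 3(a), then for every $\theta\ge\theta_0$*
$$\mathbb P(\widehat X_r\ge\theta)\le\exp\big(-c\min\{\theta^{3/2},(\theta r^{1/3})^\alpha\}\big).\tag{1}$$
*For general weights, a bound $\limsup_r\mathbb P(\widehat X_r\ge\theta)\le e^{-c\theta^{3/2}}$ holds for all large $\theta$ if and only if $\mathbb P(\omega_0>t)=o(t^{-5})$.*

The two terms in (1) cross at $\theta=r^{2\alpha/(9-6\alpha)}$. So (1) is the conjectured bound, and Theorem 1(e) shows that it is sharp. Assumptions 3 and 4 are no longer needed, which answers problems 2 and 3. The threshold 5 is the one predicted in the physics literature; see [GLBR]. For problem 4, the lower tail exponent is $d/(1-\chi)$, as in [LN], rather than the value $2/(1-\chi)$ suggested in [GH].

The results remain conditional on the estimate for the mean. It is known in solvable models, and we do not prove it for general weights.

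### 1.3 Method

There are three main steps.

* Two nearby geodesics have almost equal weights, yet they are usually disjoint. The BK inequality then forces tightness (§3).
* Independence of time slabs turns tightness into a small probability. This feeds a Peierls argument with bounded entropy per step, so no logarithm appears (§§4–5).
* If paths rarely gained a positive amount on the scale $r^\chi$, boxes could often be crossed almost for free. An exploration argument shows that this contradicts (H2) (§§7–8).

Several ingredients are adapted from earlier work. Comparing parallel passage times by rerouting appears in [Ch]. Connecting to a box from a point further back is used in [BSS1, GH], and we combine it with the stopping argument of Ottaviani's inequality. Cutting a path and applying the BK inequality goes back to Kesten [Ke]. Lemma 13 is in the spirit of the inductions on scale in [BSS2, AB]. The disjoint lanes in §6 are a version of the construction in [BGHH]. The final Harris and concatenation steps in §§7–8 follow [GH].

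## 2. Preliminaries

We assume (H1) from now on. Constants may depend on $d$, the weight law and the constants in the hypotheses. Note that $\chi<\xi<1$, $\xi>1/2$ and $2\xi-1=\chi$.

For a path with $n$ steps, write
$$|\gamma|=n,\qquad \|\gamma\|=\|\gamma_n-\gamma_0\|,\qquad \operatorname{rad}\gamma=\max_j\|\gamma_j-\gamma_0\|.$$
Excess is additive under concatenation, and $W(\gamma)\ge-m|\gamma|$. The variable $T(u,v)$ depends only on weights with level in $[\tau(u),\tau(v))$. We write $x^-=\max(-x,0)$.

For $K\ge1$ let
$$\mathcal A_K=\{v\in\mathbb Z_{\ge0}^d\setminus\{0\}:\ \|v\|\le K\tau(v)^\xi\}.$$
For large levels, nonnegativity of $v$ follows from the bound on $\|v\|$. By (H1),
$$-A(1+K^2)\,\tau(v)^\chi\le \mathbb ET(v)\le 0\qquad(v\in\mathcal A_K).\tag{2}$$

**The BK inequality** [BK]. For $i=1,\dots,p$, take a finite family of paths, each with a deterministic threshold. Let $E_i$ be the event that some path of the $i$th family has excess above its threshold. Then the probability that $E_1,\dots,E_p$ are witnessed by paths using disjoint sets of weights is at most $\prod_i\mathbb P(E_i)$.

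Here is the standard proof, valid for any i.i.d. weights. One vertex $z$ at a time, give each index $i$ its own independent copy $\omega_z^{(i)}$ of $\omega_z$. Condition on all other variables. At most one of the disjoint paths uses $\omega_z$, so the event changes from $\bigcup_i\{\omega_z\in I_i\}$ to $\bigcup_i\{\omega^{(i)}_z\in I_i\}$. The $I_i$ are upper half-lines, possibly empty or all of $\mathbb R$. They are nested, so the probability does not decrease. At the end, the $p$ events are evaluated in independent fields.

**Cells.** For an integer $s\ge1$ and a real $w\ge1$, an *$(s,w)$-cell* is a nonempty fibre of the labelling
$$z\mapsto\big(\lfloor\tau(z)/s\rfloor,\lfloor(z_1-z_d)/w\rfloor,\dots,\lfloor(z_{d-1}-z_d)/w\rfloor\big).$$
The distance between cells is the $\ell^\infty$ distance between their labels. We use two facts.

* If $u,v$ lie in cells at distance at most $j$, then $|\tau(v-u)|<(j+1)s$ and $\|v-u\|<2(j+1)w$.
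* If the distance is at least 2, then $|\tau(v-u)|>s$ or $\|v-u\|>w$.

A *$p$-chain* is a path from $0$ cut into $p$ consecutive pieces, each with its endpoints in cells at distance at most 2. Put $q_0=(2\cdot5^de^2)^{-2}$.

**Lemma 4.** *Give deterministic thresholds to some paths of bounded length, and call such a path marked if its excess is above its threshold. Suppose that, for each cell, the probability that a marked path starts in it is at most $q_0$. Then for each integer $k\ge1$, with probability at least $1-e^{-k}$, no $p$-chain with $p\ge k$ has $p/2$ or more marked pieces. This holds for any i.i.d. weights.*

*Proof.* There are at most $5^{dp}$ sequences of starting cells and $2^p$ choices of marked indices. The pieces use disjoint weights. By BK, the failure probability is at most $\sum_{p\ge k}(2\cdot5^d)^pq_0^{p/2}=\sum_{p\ge k}e^{-2p}\le e^{-k}$. ∎

## 3. From the mean to tightness

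Define
$$L_n=\max\{T(z)+3d\,n^{\chi-\xi}\|z\|:\ z\ge0,\ \tau(z)=n\}.$$

**Lemma 5.** *If $v\in\mathcal A_K$ has level $n$, then $L_n-T(v)\ge0$ and $\mathbb E[L_n-T(v)]\le C_Kn^\chi$.*

*Proof.* The first claim is clear. Put $b=3dn^{\chi-\xi}$. For a functional $f(z)=z_i-z_j$, let $L^f$ be the maximum of $T(z)+bf(z)$ over $z\ge 0$ of level $n$. Let $\zeta$ be the maximizer, with ties broken by a fixed rule.

Repeat the same optimization starting from $\zeta$, and iterate. Successive stages use disjoint ranges of levels. Their increments and excesses $(\zeta_l,W_l)$ are therefore i.i.d. copies of $(\zeta,T(\zeta))$.

Let $y_k=\lceil k\,\mathbb E\zeta+k^{2/3}\mathbf 1\rceil$, rounded coordinatewise. By Chebyshev's inequality, $\zeta_1+\dots+\zeta_k\le y_k$ with probability tending to one. On that event $T(y_k)\ge W_1+\dots+W_k-O(k^{2/3})$. Also, $T(y_k)/k$ is bounded below deterministically. The law of large numbers, Fatou's lemma and (H1) give
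$$\mathbb ET(\zeta)\le\liminf_k \mathbb ET(y_k)/k\le-a\|\mathbb E\zeta\|^2/n .$$
Hence $\mathbb EL^f\le-a\|\mathbb E\zeta\|^2/n+b\|\mathbb E\zeta\|\le b^2n/(4a)=Cn^\chi$.

Each variable $L^f-T(v)+b\|v\|$ is nonnegative, and by (2) its mean is at most $C_Kn^\chi$. Since $L_n=\max_fL^f$, the sum of these variables over $f$ bounds $L_n-T(v)$. ∎

**Proposition 6.** *The families $\{L_{dr}/r^\chi\}_{r\ge1}$ and $\{T(v)^-/\tau(v)^\chi\}_{v\in\mathcal A_K}$ are tight, for each $K$.*

*Proof.* We first show that $T_r/r^\chi$ is tight. Fix $J\ge1$, let $r$ be large, and put
$$v=r\mathbf 1,\quad n=dr,\quad y=\lceil Jn^\xi\rceil(e_1-e_2),\quad U=T(0,v),\quad U'=T(y,y+v).$$

*Step 1: $U$ and $U'$ are close.* Let $\zeta=0$ if $U\ge U'$, and $\zeta=y$ otherwise. Then
$$T(-v,2v)\ge T(-v,\zeta)+\max(U,U')+T(\zeta+v,2v).$$
The choice of $\zeta$ depends only on levels in $[0,n)$, which the two outer passage times do not use. Taking expectations and using (2) gives $\mathbb E\max(U,U')\le C_Jn^\chi$. Thus
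$$\mathbb E|U-U'|=2\big(\mathbb E\max(U,U')-\mathbb EU\big)\le C_Jn^\chi .$$

*Step 2: their geodesics are usually disjoint.* If geodesics for $U$ and $U'$ meet, switching them at a common vertex gives $T(0,v+y)+T(y,v)\ge U+U'$. Let $L_n'$ be the translate of $L_n$ based at $y$. We have $T(0,v+y)\le L_n-Jn^\chi$ and $T(y,v)\le L_n'-Jn^\chi$. So a meeting forces
$$(L_n-U)+(L_n'-U')\ge2Jn^\chi.$$
By Lemma 5 and Markov's inequality, this has probability at most $C/J$, with $C$ independent of $J$.

*Step 3: tightness around the median.* Let $\phi(t)=\mathbb P(T_r>t)$ and $\varepsilon>0$. Choose $J$ so that a meeting has probability at most $\varepsilon/2$. Then choose $\Delta=D_\varepsilon n^\chi$ so that $\mathbb P(|U-U'|>\Delta)\le\varepsilon/2$. By BK, for all large $r$,
$$\phi(t+\Delta)\le\phi(t)^2+\varepsilon\qquad(t\in\mathbb R).$$
Let $\nu_r$ be a median of $T_r$. For $t\ge\nu_r$ we get $\phi(t+\Delta)\le\phi(t)/2+\varepsilon$. For $t<\nu_r$ we have $1+\phi(t)\ge3/2$, so
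$$1-\phi(t)\le\tfrac23\big(1-\phi(t+\Delta)+\varepsilon\big).$$
Iterating both inequalities gives $\mathbb P(|T_r-\nu_r|>j\Delta)\le2(2/3)^j+4\varepsilon$. Hence $(T_r-\nu_r)/r^\chi$ is tight.

*Step 4: the median.* The variable $T(0,2v)-T(0,v)-T(v,2v)$ is nonnegative and has mean at most $Cr^\chi$. Together with Step 3, this implies $|\nu_{2r}-2\nu_r|\le Cr^\chi$. By Kingman's subadditive ergodic theorem and (2), $T_r/r\to0$ almost surely, so $\nu_r/r\to0$. Therefore
$$|\nu_r|\le\sum_{j\ge0}2^{-j-1}|\nu_{2^{j+1}r}-2\nu_{2^jr}|\le Cr^\chi .$$

Thus $T_r/r^\chi$ is tight. Lemma 5 gives tightness of $L_{dr}/r^\chi$, and then of $T(v)/\tau(v)^\chi$ over $v\in\mathcal A_K$ with level divisible by $d$. For any other $v$ of large level, subtract fewer than $d$ unit vectors to get such a vector $v'\in\mathcal A_{K+1}$, and use $T(v)\ge T(v')-dm$. ∎

## 4. Bounds that are uniform over a box

Let
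$$B_n=\{z\in\mathbb Z^d:|\tau(z)|\le n,\ \|z\|\le n^\xi\},$$
so that $|B_n|\asymp n^{\kappa\chi}$. Two points of an $(\ell,\ell^\xi/2)$-cell differ by an element of $B_\ell$. Hence, for fixed $K,\eta$, large $n$ and $\ell=\lceil\eta n\rceil$, any subset of a translate of $B_{Kn}$ is covered by $C(K,\eta)$ boxes $u+B_\ell$ with centres $u$ in that subset.

We use the following stopping principle. Let $E_z,H_z$ be events indexed by finitely many vertices, with $\mathbb P(H_z)\ge\pi$. Suppose each $E_z$ depends only on levels $<\tau(z)$ and each $H_z$ only on levels $\ge\tau(z)$. Then
$$\mathbb P\Big(\bigcup_z E_z\cap H_z\Big)\ge\pi\,\mathbb P\Big(\bigcup_zE_z\Big).\tag{3}$$
To see this, order the vertices by increasing level and decompose according to the first $z$ for which $E_z$ occurs. Using decreasing order, (3) also holds when the two ranges of levels are exchanged.

**Lemma 7.** *For each $\varepsilon>0$ there is $D$ such that, for all large $\ell$, all $u,v\in\mathbb Z^d$ and all $x\in\mathbb R$,*
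$$\mathbb P\big(T(u-\ell\mathbf 1,v+\ell\mathbf 1)>x-D\ell^\chi\big)\ge(1-\varepsilon)\,\mathbb P\big(T(u+B_\ell,v+B_\ell)>x\big).$$

*Proof.* Every vector in $\ell\mathbf 1+B_\ell$ belongs to $\mathcal A_1$ and has level at most $(d+1)\ell$. By Proposition 6, for suitable $D$ its passage time is at least $-D\ell^\chi/2$ with probability at least $1-\varepsilon/2$.

Apply (3) with $E_z=\{T(u+B_\ell,z)>x\}$, $z\in v+B_\ell$, to attach a path from $z$ to $v+\ell\mathbf 1$. Apply it again with $E_z=\{T(z,v+\ell\mathbf 1)>x-D\ell^\chi/2\}$, $z\in u+B_\ell$, to attach a path from $u-\ell\mathbf 1$ to $z$. ∎

Our central quantity is
$$F_n=\max\{W(\gamma)+n^{\chi-\xi}\|\gamma\|:\ \gamma_0\in B_n,\ |\gamma|\le n\}\ \ge0 .$$

**Lemma 8.** *The family $\{F_n/n^\chi\}$ is tight.*

*Proof.* Let $n$ be large and $o=-n\mathbf 1$. For each $z\ge o$ with $-n\le\tau(z)\le2n$, choose $z'\ge z$ with $\tau(z')=2dn$ and $\|z'-z\|\le1$. By Proposition 6 there is $D$ such that each of the events $\{T(o,u)\ge-Dn^\chi\}$, $u\in B_n$, and $\{T(z,z')\ge-Dn^\chi\}$ has probability at least $1/2$.

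Apply (3) at the starting point of a path witnessing $F_n>x$. With probability at least $\frac12\mathbb P(F_n>x)$, some $z$ as above satisfies
$$T(o,z)+n^{\chi-\xi}\|z\|>x-(D+1)n^\chi .$$
Apply (3) again to continue from $z$ to $z'$. Since $\tau(z'-o)=3dn$ and $3d(3dn)^{\chi-\xi}\ge n^{\chi-\xi}$, we obtain
$$\mathbb P\big(L_{3dn}>x-(2D+2)n^\chi\big)\ge\tfrac14\mathbb P(F_n>x).$$
Proposition 6 finishes the proof. ∎

Fix $M\ge1$ such that
$$\mathbb P(F_n\le Mn^\chi)\ge1/2\qquad\text{for all }n\ge1.\tag{4}$$

**Lemma 9.** *For integers $s,n\ge1$ let $S_{s,n}=\{z:|\tau(z)|\le s,\ \|z\|\le n^\xi\}$. The probability that some path with $\gamma_0\in S_{s,n}$ and $|\gamma|\le s$ has $W(\gamma)+n^{\chi-\xi}\|\gamma\|>Mn^\chi$ is at most $4ds/n$.*

*Proof.* Call this probability $p$. We may assume $J=\lfloor n/(2ds)\rfloor\ge1$. The event depends only on levels in $[-s,2s)$, so its translates by $2js\mathbf 1$, $0\le j<J$, are independent. Each of them implies $F_n>Mn^\chi$. Thus $(1-p)^J\ge1/2$, and $p\le1/J\le 4ds/n$. ∎

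**Lemma 10.** *As $R\to\infty$, the probability that some geodesic from $0$ to $v$ has $\operatorname{rad}\gamma>R\tau(v)^\xi$ tends to zero uniformly over $v\in\mathcal A_K$.*

*Proof.* Put $n=\tau(v)$ and $N=\lceil(2R)^{1/\xi}n\rceil$, with $R\ge1$. Cut such a geodesic at its first vertex $z$ with $\|z\|>Rn^\xi$. Then $z\in B_N$, so
$$T(v)\le F_n-Rn^\chi+F_N.$$
Since $N^\chi\le CR^{\chi/\xi}n^\chi$ and $\chi<\xi$, the claim follows from Proposition 6 and Lemma 8. ∎

## 5. Upper bounds on the upper tail

Let $W_N$ denote the excess computed with the truncated weights $\min(\omega_z,N^\chi)$.

**Proposition 11.** *There are $C_0,N_0$ such that the following holds for all integers $N\ge N_0$ and $k\ge1$. With probability at least $1-e^{-k}$, every path from $0$ with $|\gamma|\le kN$ has $W_N(\gamma)<C_0kN^\chi$.*

*Proof.* Put $M'=M+2$, $w=\lceil2M'N^\xi\rceil$ and $s=\lfloor\eta N\rfloor$, with $\eta\in(0,1)$ to be chosen. Let
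$$\Psi(\gamma)=W_N(\gamma)+N^{\chi-\xi}\|\gamma\|.$$
Mark the paths with $|\gamma|\le s$ and $\Psi(\gamma)>MN^\chi$.

An $(s,w)$-cell is covered by a number of translates of $S_{s,N}$ that is bounded independently of $\eta$ and $N$. Since $W_N\le W$, Lemma 9 bounds the probability that a marked path starts in a given cell by $C\eta$. Fix $\eta$ so that this is at most $q_0$. Take $N_0$ large, so that in particular $s\ge\eta N/2$.

Cut a path $\gamma$ greedily. End the current piece as soon as it has length $s$, has transversal displacement $\|\cdot\|=w$, is marked, or reaches the end of $\gamma$. The displacement is an integer and changes by at most one per step, so it never exceeds $w$. The pieces therefore form a chain.

One step increases $\Psi$ by at most $2N^\chi$, so every piece has $\Psi\le M'N^\chi$. Hence every piece has $W_N\le M'N^\chi$, and a piece with displacement $w$ has $W_N\le-M'N^\chi$.

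Let $p_3$ count the marked pieces, $p_2$ the unmarked pieces with displacement $w$, and $p_1$ the others. Then $p_1\le kN/s+1\le3k/\eta$, and
$$W_N(\gamma)\le M'N^\chi(p_1-p_2+p_3).$$
Take $C_0=6M'/\eta$. If $W_N(\gamma)\ge C_0kN^\chi$, then $p_1-p_2+p_3\ge6k/\eta\ge2p_1$. So there are at least $k$ pieces, and $p_3\ge p_1+p_2$. Apply Lemma 4 to the truncated weights. ∎

**Proof of Theorem 1(b).** For a small constant $\varepsilon$, put
$$x=\theta r^\chi,\qquad k=\lfloor\varepsilon\min\{\theta^\beta,x^\alpha\}\rfloor,\qquad N=N_0+\lceil dr/k\rceil .$$
Taking $\theta_0$ large ensures $k\ge2$. We have $kN^\chi\le C(k+k^{1-\chi}r^\chi)\le C\varepsilon^{1-\chi}x$, so $C_0kN^\chi\le x/2$ for small $\varepsilon$.

It remains to control the overshoots $O_z=(\omega_z-N^\chi)^+$. They satisfy
$$\mathbb Ee^{\lambda_0O_z^\alpha/2}\le1+e^{-\lambda_0N^{\alpha\chi}/2}\,\mathbb Ee^{\lambda_0\omega_0^\alpha}\le\exp(CN^{-d}).$$
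Tile $\mathbb Z^d_{\ge0}$ by cubes of side $N$. Every path from $0$ of length at most $kN$ lies in one of the $d^k$ directed sequences of $k+1$ cubes starting at the origin. Since $(\sum O_z)^\alpha\le\sum O_z^\alpha$, the probability that the total overshoot in one of these sequences is at least $x/2$ is at most
$$d^k\exp\big(C(k+1)-\lambda_0x^\alpha/4\big)\le e^{-k}$$
for small $\varepsilon$. With Proposition 11, this gives $\mathbb P(T_r\ge x)\le2e^{-k}$. ∎

**Proof of Theorem 2.** (a) For the first bound, apply Lemma 9 with $s=dr$ and $n=\lfloor(\theta/2M)^{1/\chi}r\rfloor$. For the second, note that $\max_{z\in B_n}\omega_z\le m+F_n$. By (4), $\mathbb P(\omega_0>m+Mn^\chi)\le1/|B_n|\le Cn^{-\kappa\chi}$.

(b) Fix $\theta$, and put $k=\lfloor\varepsilon\theta^\beta\rfloor$ and $N=\lceil dr/k\rceil$. For a small constant $\varepsilon$ and large $r$, we have $C_0kN^\chi\le\theta r^\chi$. By Lemma 10, the geodesics for $T_r$ lie in $B_{Kr}$ with probability tending to one as $K\to\infty$, uniformly in $r$. For fixed $K$, the hypothesis gives $|B_{Kr}|\,\mathbb P(\omega_0>N^\chi)\to0$. So, with probability tending to one, $W=W_N$ on these geodesics. Proposition 11 bounds the limit superior by $e^{-k}$.

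(c) Choose $t_i\to\infty$ with $\mathbb P(\omega_0>t_i)\ge ct_i^{-\kappa}$, and put $\ell=\lfloor(t_i/3\theta)^{1/\chi}\rfloor$. At least $c\ell^{\kappa\chi}$ vertices $z$ satisfy $z,z+e_1\in B_\ell$. Considering one-step paths, we get $\mathbb P(T(B_\ell,B_\ell)>t_i-m)\ge c\theta^{-\kappa}$ for large $i$. By Lemma 7,
$$\mathbb P(T_{2\ell}>t_i-m-D\ell^\chi)\ge c\theta^{-\kappa}.$$
If $\theta\ge D+m$, the threshold here is at least $\theta(2\ell)^\chi$. ∎

## 6. The upper bound on the lower tail

### 6.1 Exponential moments in a tube

For $v\in\mathcal A_1$, let $Y(v)$ be the largest excess of a path from $0$ to $v$ with $\operatorname{rad}\gamma\le2\tau(v)^\xi$. Such a path exists: follow a diagonal staircase to $(\min_iv_i)\mathbf 1$ and then go to $v$ in any way. This path has radius at most $\max(1,\|v\|)$.

**Proposition 12.** *For each $K$ there is $\lambda>0$ such that*
$$\sup_{v\in\mathcal A_K}\mathbb Ee^{\lambda T(v)^-/\tau(v)^\chi}\le2,\qquad \sup_{v\in\mathcal A_1}\mathbb Ee^{\lambda Y(v)^-/\tau(v)^\chi}\le2 .$$

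For $v\in\mathcal A_K$ of level $n$, its *$k$-subdivision* has points $z_i=\lfloor iv/k\rfloor$ and increments $v^i=z_i-z_{i-1}$. They satisfy
$$\|z_i\|\le\tfrac ik\|v\|+1,\qquad\|v^i\|\le\tfrac1k\|v\|+2,\qquad|\tau(v^i)-n/k|\le d .$$
Since $\xi<1$, all $v^i$ lie in $\mathcal A_K$ when $k\ge2$ is fixed and $n$ is large. For $k=4$ and large $n$, also $\tau(v^i)\le n/3$.

**Lemma 13.** *Let $(V_v)_{v\in\mathcal A_K}$ be a tight family of nonnegative variables, each of them bounded. Suppose that, for $v$ of large level, $3^\chi V_v$ is stochastically dominated by a sum of independent copies of $V_{v^1},\dots,V_{v^4}$, where the $v^i$ form the 4-subdivision. Then $\sup_v\mathbb Ee^{\lambda V_v}\le2$ for some $\lambda>0$.*

*Proof.* Put $p=3^\chi>1$. Choose $D$ with $16\,\mathbb P(V_v>D)^{1-1/p}\le1/2$ for all $v$. Choose $\lambda$ so small that $e^{\lambda D}\le3/2$ and that the conclusion holds for the finitely many $v$ of small level. For larger levels, induction gives $\mathbb Ee^{p\lambda V_v}\le16$. By Hölder's inequality,
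$$\mathbb Ee^{\lambda V_v}\le e^{\lambda D}+16^{1/p}\,\mathbb P(V_v>D)^{1-1/p}\le2.\qquad∎$$

*Proof of Proposition 12.* With $n=\tau(v)$, define
$$V_v=\min_{\gamma:0\to v}\max\{W(\gamma)^-/n^\chi,\ \operatorname{rad}\gamma/n^\xi\}.$$
Each $V_v$ is bounded. The family is tight by Proposition 6 and Lemma 10. Both $W^-$ and $\operatorname{rad}$ are subadditive under concatenation, and $3^{-\xi}\le3^{-\chi}$. Concatenating optimal paths along the 4-subdivision therefore gives the domination in Lemma 13. So $\mathbb Ee^{\lambda V_v}\le2$, which implies the first bound.

Next we apply Lemma 13 to $Y(v)^-/n^\chi$, $v\in\mathcal A_1$. A concatenation of four constrained paths has radius at most
$$\tfrac34n^\xi+1+2(n/3)^\xi\le2n^\xi$$
for large $n$, because $\frac34+\frac2{\sqrt3}<2$. This gives the domination.

For tightness, fix a large $k$ and use the $k$-subdivision. For large $n$, the $k$ translated variables $V_{v^i}$ are all at most $k^\xi/4$ with probability at least $1-2ke^{-\lambda k^\xi/4}$. On that event, the concatenation of their optimal paths has radius at most
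$$n^\xi+1+\tfrac14k^\xi(2n/k)^\xi\le2n^\xi$$
and excess at least $-k^2n^\chi$. The failure probability tends to zero as $k\to\infty$, so the family is tight. ∎

### 6.2 Proof of Theorem 1(a)

Fix a large integer constant $S$. Let $k$ be an integer with $2\le k\le r/(4S)$. We build at least $ck^{d-1}$ independent lanes.

Put $r_0=Sk$ and
$$s_i=\min(r_i,r-r_i)/k,\qquad r_{i+1}=r_i+\lfloor s_i\rfloor ,$$
stopping at the first $I$ with $r_I\ge r-Sk$. Then $Sk/2\le r-r_I\le Sk$ and $s_0,s_I\le S$. For $i<I$ we have $s_i\ge S$ and $|s_{i+1}-s_i|\le s_i/k$, and hence $|s_{i+1}^\xi-s_i^\xi|\le s_i^\xi/k$.

For $j\ge0$, consider the indices $i<I$ with $2^{-j-1}<ks_i/r\le2^{-j}$. The corresponding $r_i$ lie in two intervals of length $2^{-j}r$ and are at least $2^{-j-2}r/k$ apart. There are thus at most $10k$ of them, and
$$\sum_{i<I}(ks_i/r)^\chi\le Ck.\tag{5}$$

Lanes are indexed by the $y\in\mathbb Z^d$ with $\tau(y)=0$ and $\|y\|\le k/(10d)$. There are at least $ck^{d-1}$ such $y$. For a real vector $x$ of level zero, let $[x]$ be a vector of level zero obtained by rounding each coordinate up or down, so that $\|[x]-x\|\le2$. Lane $y$ passes through the points
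$$z_i(y)=r_i\mathbf 1+[5d\,s_i^\xi y],\qquad0\le i\le I.$$
The coordinates of a level-zero vector $x$ are at most $\|x\|$ in absolute value. For large $S$ we therefore have three properties.

1. For $i<I$, the increment $v=z_{i+1}(y)-z_i(y)$ has $s_i\le\tau(v)\le ds_i$ and $\|v\|\le s_i^\xi/2+4\le s_i^\xi$. It lies in $\mathcal A_1$. Let $Y_{i,y}$ be the translate of $Y(v)$ based at $z_i(y)$.
2. For $i<I$ and $y\ne y'$, we have $\|z_i(y)-z_i(y')\|\ge5ds_i^\xi-4>4(ds_i)^\xi$. So the tubes at stage $i$ are disjoint. Different stages use different levels, so all the $Y_{i,y}$ are independent.
3. For $i\in\{0,I\}$, we have $\|z_i(y)\|\le S^\xi k/2+2\le Sk/2$. Hence $0\le z_0(y)$ and $z_I(y)\le r\mathbf 1$. The two end connections have total length at most $2dSk$.

Consequently, for every lane $y$,
$$T_r\ge-2dmSk-\sum_{i<I}Y_{i,y}^- .$$
Put $\sigma=(dr/k)^\chi$. Proposition 12 and Jensen's inequality give $\mathbb E\exp(\lambda Y^-_{i,y}/\sigma)\le2^{(ks_i/r)^\chi}$. By (5) and Markov's inequality, $\mathbb P(\sum_iY_{i,y}^->Ck\sigma)\le e^{-k}$ for a large constant $C$. The lanes are independent, so
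$$\mathbb P(T_r<-C_1k^{1-\chi}r^\chi)\le\exp(-ck^d).$$

If $\theta r^\chi>dmr$, the probability in Theorem 1(a) is zero. Otherwise take $k=\lfloor\varepsilon\theta^\beta\rfloor$. For small $\varepsilon$ and large $\theta_0$, we have $2\le k\le r/(4S)$ and $C_1k^{1-\chi}<\theta$. ∎

## 7. The lower bound on the lower tail

In this section and the next we also assume (H2).

**Lemma 14.** *There are $c_0,\delta_0>0$ such that every $v\ge0$ of large level satisfies*
$$\mathbb P\big(T(v)\le-c_0\max\{\tau(v)^\chi,\|v\|^{\chi/\xi}\}\big)\ge\delta_0 .$$

*Proof.* Let $n=\tau(v)$. If $\|v\|>2Mn^\xi$, then on the event in (4),
$$T(v)\le-\tfrac12n^{\chi-\xi}\|v\|\le-\tfrac12\|v\|^{\chi/\xi}.$$
Otherwise $v\in\mathcal A_{2M}$. The $d$ cyclic permutations of $v$ sum to $n\mathbf 1$, so symmetry and superadditivity give $d\,\mathbb ET(v)\le\mathbb ET_n\le-an^\chi$. Thus $\mathbb ET(v)^-\ge an^\chi/d$. Proposition 12 gives $\mathbb E(T(v)^-)^2\le Cn^{2\chi}$. The Paley–Zygmund inequality completes the proof. ∎

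From now on, cells are $(n,n^\xi)$-cells. For a cell $P$, let $\partial P$ be the union of the cells at distance exactly 2 from $P$. A *crossing* of $P$ is a path from $P$ to $\partial P$ that meets $\partial P$ only at its last vertex.

A crossing stays within cell distance 2 of $P$ and has length at most $2n$. Every path splits into consecutive crossings followed by a remainder of length less than $2n$. In particular, a path of length at least $2kn$ has at least $k$ crossings.

**Lemma 15.** *There are $c_1,\delta_1>0$ such that, for large $n$ and every cell $P$,*
$$\mathbb P\big(T(P,\partial P)\le-c_1n^\chi\big)\ge\delta_1 .$$

*Proof.* Take $D$ from Lemma 7 with $\varepsilon=\delta_0/2$. Let $\ell=\lceil\eta n\rceil$, with $\eta$ so small that $2\ell\le n$ and $D\ell^\chi\le c_0n^\chi/2$. Cover $P$ by boundedly many boxes $u+B_\ell$ with $u\in P$. Cover $\partial P$ likewise by boxes $v+B_\ell$ with $v\in\partial P$.

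Consider a pair of these boxes that can be joined by a path. Then $\tau(v-u)\ge-2\ell\ge-n$, and $z=v-u+2\ell\mathbf 1$ is nonnegative with level at least $2\ell$. The cells of $u$ and $v$ are at distance 2, so $\tau(z)>n$ or $\|z\|>n^\xi$. Lemma 14 gives $\mathbb P(T(z)>-c_0n^\chi)\le1-\delta_0$. By Lemma 7,
$$\mathbb P\big(T(u+B_\ell,v+B_\ell)>-c_0n^\chi/2\big)\le\frac{1-\delta_0}{1-\delta_0/2}\le1-\delta_0/2 .$$
The complementary events are decreasing, and there are boundedly many of them. Apply the Harris–FKG inequality. ∎

**Proof of Theorem 1(c).** Suppose $k$ and $n=\lfloor r/(2k)\rfloor$ are large. Put $N=\lceil(6dk)^{1/\xi}n\rceil$. Impose the event of Lemma 15 on every cell within distance $2k$ of the cell of $0$, and impose $F_N\le MN^\chi$. These events are decreasing, so together they have probability at least $\frac12\delta_1^{(4k+1)^d}$.

Take any path from $0$ to $r\mathbf 1$. Its first $k$ crossings have total excess at most $-c_1kn^\chi$. The rest of the path starts in $B_N$ and has length at most $N$. Hence, for large $k$,
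$$T_r\le(-c_1k+Ck^{\chi/\xi})n^\chi\le-ck^{1-\chi}r^\chi.$$
Take $k=\lceil C\theta^\beta\rceil$. The restrictions $\theta_0\le\theta\le cr^{1-\chi}$ make $k$ and $n$ large enough. ∎

## 8. The lower bound on the upper tail

The first lemma holds for any nonnegative i.i.d. weights.

**Lemma 16.** *Let $P,Q$ be disjoint finite sets and let $b\ge0$. Suppose that, with probability at least $q$, there is a path from $P$ to $Q$ all of whose subpaths have excess at least $-b$. Then for every integer $j\ge1$,*
$$\mathbb P\big(T(P,Q)<-j(b+m)\big)\le(1-q)^j .$$

*Proof.* Discard all vertices above the highest level of $P\cup Q$. For $x\ge0$, call a path from $P$ *$x$-admissible* if all its initial segments have excess at least $-x$. Let $\mathcal R_x\supseteq P$ be the finite set of endpoints of such paths.

The event $\{\mathcal R_x=R\}$ depends only on the weights in $R$. Indeed, it says that every vertex of $R$ is reached by an admissible path inside $R$, and that no admissible path leaves $R$ for the first time at its last vertex. The weight of the last vertex is not counted in the excess.

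Condition on $\mathcal R_x=R$, where $R\cap Q=\emptyset$, and on the weights in $R$. Form a field $\omega'$ by resampling the weights in $R$ and keeping all others. Conditionally, $\omega'$ has the original product law. So with conditional probability at least $q$, there is a path $\gamma$ from $P$ to $Q$ all of whose subpaths have $\omega'$-excess at least $-b$.

Let $u$ be the last vertex of $\gamma$ in $R$. In the original field, follow an $x$-admissible path to $u$ and then follow $\gamma$. The step out of $u$ has excess at least $-m$, and after it the two fields agree. The resulting path is $(x+b+m)$-admissible. Therefore
$$\mathbb P(\mathcal R_{x+b+m}\cap Q=\emptyset)\le(1-q)\,\mathbb P(\mathcal R_x\cap Q=\emptyset).$$
Iterate from $x=0$. ∎

**Proposition 17.** *There are $K$ and $c_2>0$ such that, for all large $n$, with probability at least $q_0/2$ some path inside $B_{Kn}$ has excess greater than $c_2n^\chi$.*

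*Proof.* We choose the constants in order.

* Take $j$ with $(1-q_0/2)^j<\delta_1$. Put $\varepsilon=c_1/(4j)$ and $c_2=\varepsilon/4$.
* By Proposition 6, take $D$ with $\mathbb P(T_r\ge-Dr^\chi)\ge3/4$ for all $r$.
* Take an integer $k\ge2$ with $k\varepsilon/4>Dk^\chi$.
* By Lemma 10, take an integer $K\ge 36$ such that, for all $n$, the geodesics from $0$ to $kn\mathbf 1$ lie in $B_{Kn}$ with probability at least $3/4$.

Since $K\ge36$, the cells within distance 2 of any given cell lie in one translate of $B_{Kn}$.

Suppose the conclusion fails for some large $n$. Call a crossing *cheap* if its excess is greater than $-\varepsilon n^\chi$.

We claim that each cell has a cheap crossing with probability at most $q_0$. Suppose a cell $P$ violates this. Then with probability at least $q_0/2$, it has a cheap crossing none of whose subpaths has excess above $c_2n^\chi$. Removing an initial and a final segment shows that every subpath of this crossing has excess at least $-2\varepsilon n^\chi$. By Lemma 16,
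$$\mathbb P\big(T(P,\partial P)<-j(2\varepsilon n^\chi+m)\big)<\delta_1 .$$
For large $n$ we have $j(2\varepsilon n^\chi+m)<c_1n^\chi$, contradicting Lemma 15. This proves the claim.

We can now apply Lemma 4, with the cheap crossings as the marked paths. Since $e^{-k}+q_0/2<1/2$, the following hold simultaneously with positive probability:

* a geodesic $\gamma$ from $0$ to $kn\mathbf 1$ lies in $B_{Kn}$ and has $W(\gamma)\ge-Dk^\chi n^\chi$;
* no path inside $B_{Kn}$ has excess above $\varepsilon n^\chi/4$;
* fewer than half of the $p\ge k$ consecutive crossings of $\gamma$ are cheap.

Summing over the crossings and the remainder of $\gamma$ gives
$$W(\gamma)/n^\chi\le-\frac p2\,\varepsilon+\Big(\frac p2+1\Big)\frac\varepsilon4\le-\frac{p\varepsilon}4<-Dk^\chi,$$
a contradiction. ∎

**Proof of Theorem 1(d).** Take $D$ from Lemma 7 with $\varepsilon=1/2$. Let $\ell=\lceil\eta n\rceil$, with $\eta$ so small that $D\ell^\chi\le c_2n^\chi/2$. Cover $B_{Kn}$ by boundedly many boxes $u+B_\ell$ centred in it. By Proposition 17, some pair of them satisfies
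$$\mathbb P\big(T(u+B_\ell,v+B_\ell)>c_2n^\chi\big)\ge c.$$
Lemma 7 then gives constants $K'$ and $\delta_2>0$ with the following property. For every large $n$ there is a deterministic $z\ge0$ with
$$\tau(z)\le K'n,\qquad\mathbb P\big(T(z)>c_2n^\chi/2\big)\ge\delta_2 .$$

Given $r$ and $k$, let $n=\lfloor r/(K'k)\rfloor$. Concatenate $k$ copies of each of the $d$ cyclic permutations of $z$. This leads to $k\tau(z)\mathbf 1\le r\mathbf 1$. By Proposition 6, the remaining diagonal segment has passage time at least $-Cr^\chi$ with probability at least $1/2$. All these segments are independent, so
$$\mathbb P\big(T_r\ge(ck^{1-\chi}-C)r^\chi\big)\ge\tfrac12\delta_2^{dk}.$$
Take $k=\lceil C'\theta^\beta\rceil$ with $C'$ large. The restriction $\theta\le cr^{1-\chi}$ makes $n$ large enough. ∎

**Proof of Theorem 1(e).** Put $x=\theta r^\chi$. We have $T_r\ge\omega_0-dm+T(\mathbf 1,r\mathbf 1)$, and the two random terms are independent. For large $\theta_0$, Proposition 6 gives
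$$\mathbb P(T_r\ge x)\ge\tfrac12\mathbb P(\omega_0>2x)\ge e^{-Cx^\alpha}.$$
If $\theta\le cr^{1-\chi}$, combine this with part (d). Otherwise $x^\alpha\le x\le C\theta^\beta$, and this bound alone suffices. ∎

## 9. Proof of Corollary 3

Take $d=2$, $m=\mu/2$ and $\chi=1/3$, so that $\beta=3/2$ and $\kappa=5$. For $v=(r-1-z,r-1+z)$,
$$X_r^z\overset{\mathrm{law}}=T(v)+\mu(r-1)+\omega',\tag{6}$$
where $\omega'$ is an independent weight. Assumption 2 therefore gives
$$-C\big(n^{1/3}+\|v\|^2/n\big)\le\mathbb ET(v)\le-c\big(n^{1/3}+\|v\|^2/n\big)\tag{7}$$
whenever $v\ge 0$ has large even level $n$ and $\|v\|\le\rho n$. This includes (H2).

The lower bound in (H1) extends to large odd levels with $\|v\|\le\rho n/2$ by removing one step. In all remaining cases it follows from $T(v)\ge-mn$.

For the upper bound in (H1), take any $v\ge0$ of level $n\ge1$ and put $j=\lceil1/\rho\rceil n$. By superadditivity and (7), for large $k$,
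$$2k\,\mathbb ET(v)+\mathbb ET(2kj\mathbf 1)\le\mathbb ET\big(2k(v+j\mathbf 1)\big)\le-2kc\,\frac{\|v\|^2}{n+2j}.$$
Dividing by $2k$ and letting $k\to\infty$ proves (H1).

By (6), $X_r-\mathbb EX_r$ has the law of $T_{r-1}+\omega'$ plus a deterministic term of size $O(r^{1/3})$. The tail statements now follow from Theorems 1 and 2 after changing constants. The extra weight $\omega'$ is harmless: it is nonnegative, independent and tight, and in (1) it is handled by a union bound. Assumption 3(a) implies the stated moment condition because $X_r\ge\omega_{(1,1)}$ for any one fixed $r$.

Finally, Theorems 1(a) and 2(a) give $\sup_r\mathbb P(|T_r|\ge\theta r^{1/3})\le C\theta^{-3}$ and $\mathbb E\omega_0^2<\infty$. Hence $\operatorname{Var}X_r\le Cr^{2/3}$. The matching lower bound follows from $\mathbb P(\widehat X_r\ge\theta_0)\ge c$. ∎
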